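# Diffusion synthetic acceleration in two and three dimensions: convergence rates independent of material contrast

Claude

*Autonomous unpublished manuscript*

**Abstract.** Diffusion synthetic acceleration (DSA) is the standard iterative solver for the linear transport equation. Rates uniform in heterogeneous cross sections were known only for slabs. In several dimensions, DSA has been conjectured to degrade whenever the total cross section is discontinuous. We prove that DSA with a local contact condition on interfaces converges at a rate independent of all cross sections, on every fixed polytopal material layout. Classical DSA has the same property when the optically thinner materials form Lipschitz sets, and it can fail at a checkerboard corner. For discrete ordinates and upwind discontinuous Galerkin (DG) schemes, the bounds are uniform in the mesh and in the contrast, given a lower bound on the total cross section. That lower bound is necessary.

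## 1. The problem and previous results

Let $\rho$ be the spectral radius of the DSA iteration and $\bar c$ the largest scattering ratio. The problem is to decide when $\rho$ stays away from 1 uniformly in the cross sections and the discretisation. The best results I know are these.

* In an infinite homogeneous medium, Fourier analysis gives $\rho=\rho_\infty(\bar c)\le0.2247\,\bar c$ [AL].
* Schlottbom [S] recently proved $\rho\le\rho_\infty(\bar c)$ for heterogeneous **slabs**, including conforming even-parity discretisations.
* In several dimensions, Haut et al. [HSMT] treat the optically thick limit on a fixed DG mesh. Calloo, Evans, Madiot and Pryer [CEMP] obtain a rate uniform in mesh and degree, for **constant coefficients and optically thick cells**. For general coefficients, variational schemes have the proved rate $\bar c$ [DPS], which is that of the unaccelerated iteration.

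For discontinuous cross sections the evidence has been largely negative. Azmy [Az] proved an impossibility result for a class of cell-centred preconditioners on infinite periodic stacks of layers. Warsa, Wareing and Morel [WWM] support "the conjecture that DSA effectiveness will degrade for multidimensional problems with discontinuous total cross sections, regardless of the particular physical configuration or spatial discretization". Remedies such as [SHH] are supported numerically.

This paper proves contrast-independent rates in two and three dimensions. If "degrade" means that $\rho$ can approach 1 on a given configuration, the conjecture is false (Theorem 2). Two mechanisms do cause degradation: corner contact, and near-voids with finitely many directions (Theorem 3). A local change to the diffusion problem removes the first (Theorem 1).

**Method.** We use the key idea of [CEMP]. One forms the exact scalar operator $H$ generated by the sweep. Direction reversal and a jump lifting then compare it with a diffusion operator $A$ whose jump penalty is matched to transport. In [CEMP], $H^{-1}-I$ is compared with $A$ by an expansion that needs thick cells. We compare $I-H$ with $I-(I+A)^{-1}$, without expansion, and we put a penalty of transport size on the material interfaces.

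## 2. Setting and results

**Layout.** Let $d\in\{2,3\}$. A bounded Lipschitz domain $\Omega\subset\mathbb R^d$ is divided face-to-face into open convex polytopes $\Omega_1,\dots,\Omega_N$, called blocks. Let $\Gamma$ be the union of their interior facets. We assume that, for each direction $\omega$, the blocks can be ordered so that $\omega$ crosses interior facets only from earlier to later blocks.

Every polytopal arrangement of materials has such a subdivision. Cut along all planes containing a material or boundary facet, and order the blocks by the number of these planes lying upstream of them.

**Cross sections.** The total cross section satisfies $\sigma_i\le\sigma\le\Lambda\sigma_i$ on $\Omega_i$, with arbitrary numbers $\sigma_i>0$. The scattering ratio $c(x)\in[0,1]$ is arbitrary. Put
$$\tau=\min(1,\sigma_1,\dots,\sigma_N).$$

**Directions.** Let $\mu$ be an even probability measure on the closed unit ball, with $\int\omega\otimes\omega\,d\mu=mI$ and $m\ge1/3$. We assume that, for some $\theta>0$:

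**(Q)** For each vertex $x$ of each block, the set
$$C_x=\{\omega:\ \omega\cdot n_F\ge\theta\text{ for all facets }F\ni x\text{ of that block}\}$$
has $\mu(C_x)\ge\theta$. Here $n_F$ is the outward normal.

This holds, with a common $\theta$, for the uniform measure on the sphere and all sufficiently fine quadratures. For Cartesian blocks it holds for any quadrature with a direction in each open orthant.

The transport problem, with zero inflow, is
$$\omega\cdot\nabla\psi+\sigma\psi=\sigma(c\phi+f),\qquad \phi=\int\psi\,d\mu .$$

**Space.** We treat two cases together.

* In the *continuous case*, $X=L^2(\Omega)$ and the "cells" are the blocks. If $\mu$ is also uniform on the sphere, we speak of the *full transport equation*.
* In the *DG case*, each block is divided into polytopal cells $K$ of diameter $h_K$, each star-shaped with respect to a ball of radius $\vartheta h_K$. The space $X$ consists of piecewise polynomials of degree at most $p$, and $\sigma,c$ are constant on each cell. There is no condition on cell sizes or numbers of faces.

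We write $(u,v)_\sigma=\int\sigma uv$, and similarly for other weights. Gradients are taken piecewise. On a face $e$ with normal $n$ pointing from side $+$ to side $-$, put $[u]=u^+-u^-$ and $\{u\}=(u^++u^-)/2$. On $\partial\Omega$, $n$ points outward and $u^-=0$. Define
$$T_\omega(u,\chi)=(\omega\cdot\nabla u,\chi)-\sum_e\int_e\omega\cdot n\,[u]\{\chi\},\qquad J_\omega(u,\chi)=\tfrac12\sum_e\int_e|\omega\cdot n|\,[u][\chi],$$
and $J_\omega(u)=J_\omega(u,u)$. The form $T_\omega$ is skew-symmetric. The sum $B_\omega=T_\omega+J_\omega$ is the upwind form
$$B_\omega(u,\chi)=\sum_K\Big((\omega\cdot\nabla u,\chi)_K+\int_{\partial_-K}|\omega\cdot n|\,(u-u^{\rm up})\chi\Big),\tag{1}$$
where $\partial_-K$ is the inflow boundary of $K$.

For $g\in X$, the sweep $\psi_\omega\in X$ solves
$$B_\omega(\psi_\omega,\chi)=(g-\psi_\omega,\chi)_\sigma,\tag{2}$$
and we set $Hg=\int\psi_\omega\,d\mu$. In the DG case, $\chi$ ranges over $X$. In the continuous case, $\psi_\omega$ is the exact solution. Then (2) holds whenever $\chi$ and $\omega\cdot\nabla\chi$ are blockwise in $L^2$ and the traces of $\chi$ are in $L^2(|\omega\cdot n|\,dS)$. Integration by parts in this class is valid line by line.

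**The two diffusion forms.** Put $\Gamma_0=\emptyset$ for *classical DSA* and $\Gamma_0=\Gamma$ for *interface DSA*. Let $\alpha_e=\int|\omega\cdot n|\,d\mu$ and $W=\bigoplus_iH^1(\Omega_i)$. In the continuous case,
$$a(v,v)=m\|\nabla v\|_{1/\sigma}^2+\sum_e\alpha_e\|[v]\|_e^2+4N\|[v]\|_{\Gamma_0}^2,\tag{3}$$
on $V=H^1(\Omega)$ for classical DSA and on $V=W$ for interface DSA. The first is the usual diffusion form with Marshak boundary condition. In the second, the current through an interface is $4N+\alpha_e$ times the jump.

In the DG case $V=X$. Let $\mathcal F$ be the set of interior faces outside $\Gamma_0$. Put $\lambda_K=\sigma|_K\,h_K$ and $\langle u\rangle=(\lambda^+u^++\lambda^-u^-)/(\lambda^++\lambda^-)$. We add to (3) the terms
$$-2m\sum_{e\in\mathcal F}\int_e[v]\,\langle\sigma^{-1}\nabla v\rangle\cdot n+mC_{\rm tr}\,\mathcal P(v),\qquad \mathcal P(v)=\sum_{e\in\mathcal F}\frac{\|[v]\|_e^2}{\lambda^++\lambda^-}.$$
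Here $C_{\rm tr}=C_{\rm tr}(p,\vartheta,d)$ satisfies $\|\chi\|_{\partial K}^2\le C_{\rm tr}h_K^{-1}\|\chi\|_K^2$ on $X$. This is a variant of the modified interior penalty form [WR], with weighted averages in the spirit of [ESZ].

**The iteration.** Given $\phi$, compute $\phi'=H(c\phi+f)$. Find $\delta\in V$ with
$$a(\delta,v)+((1-c)\delta,v)_\sigma=(c(\phi'-\phi),v)_\sigma\qquad\text{for all }v\in V.$$
The next iterate is $\phi'+\delta$.

Throughout, $\gamma>0$ and the constants in $\lesssim$ depend only on the layout, $\Lambda$, $\theta$ and, in the DG case, $p$ and $\vartheta$.

**Theorem 1 (interface DSA, every layout).**

(a) In both the continuous and the DG case, $\rho\le1-\gamma\tau$.

(b) For the full transport equation, $\rho\le1-\gamma$ for all cross sections.

Call the medium *unpinched* if, for every $t$, the interior of $\bigcup_{\sigma_i\le t}\overline\Omega_i$ is empty or has Lipschitz boundary. This is a form of quasi-monotonicity [DSW]. Layered boxes, and separated Lipschitz inclusions inside a matrix, are unpinched for all values of the cross sections.

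**Theorem 2 (classical DSA).**

(a) In both cases, $\rho<1$ for every medium.

(b) For unpinched media, $\rho\le1-\gamma\tau^2$ in both cases, and $\rho\le1-\gamma$ for the full transport equation.

(c) In the continuous case with $\Omega$ convex, $\sigma$ constant and $c(x)\le\bar c\le1$,
$$\rho\le\rho_\infty(\bar c):=\sup_{\xi\ne0}\frac{\bar c\,(\hat H-\hat R)}{1-\bar c\hat R},\qquad \hat H=\int\frac{d\mu}{1+(\omega\cdot\xi)^2},\quad \hat R=\frac1{1+m|\xi|^2}.$$
For the full equation in three dimensions, this is the classical value, at most $0.2247\,\bar c$.

**Theorem 3 (the restrictions are needed).** Consider the continuous case with $d=2$ and $c\equiv1$.

(a) There is a fixed layout with $\sigma\in\{1,\kappa\}$ on which classical DSA has $1-\rho\lesssim\kappa^{-1/2}\log\kappa$ for all $\kappa\ge2$.

(b) There are a fixed unpinched layout and a fixed quadrature for which both methods have $1-\rho\lesssim\tau$. Thus Theorem 1(a) is sharp in $\tau$.

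## 3. Reduction to two energies

Adjoints and operator inequalities refer to $(\cdot,\cdot)_\sigma$. Since $B_{-\omega}(u,\chi)=B_\omega(\chi,u)$ and $\mu$ is even, $H$ is self-adjoint.

In the DG case, define the lifting $Lv\in X^d$ by $(Lv,q)=\sum_{\mathcal F}\int_e[v]\langle q\rangle\cdot n$ for $q\in X^d$. In the continuous case put $L=0$. We have
$$(\lambda^++\lambda^-)|\langle q\rangle|^2\le\lambda^+|q^+|^2+\lambda^-|q^-|^2,$$
so Cauchy–Schwarz gives $\|Lv\|_{1/\sigma}^2\le C_{\rm tr}\mathcal P(v)$. Hence
$$a(v,v)\ge m\|\nabla v-Lv\|_{1/\sigma}^2+2\int J_\omega(v)\,d\mu+4N\|[v]\|^2_{\Gamma_0}.\tag{4}$$
The form $a$ is coercive, by (4) in the DG case and by the blockwise Poincaré inequality in the continuous case.

Let $A$ be the self-adjoint operator of $a$ on $X$, and let $R=(I+A)^{-1}$. Define
$$E(g)=((I-H)g,g)_\sigma,\qquad D(g)=((I-R)g,g)_\sigma=\min_{v\in V}\big(\|g-v\|_\sigma^2+a(v,v)\big).$$
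Testing (2) with $\psi_\omega$ gives
$$E(g)=\int e_\omega\,d\mu,\qquad e_\omega:=(g-\psi_\omega,g)_\sigma=\|g-\psi_\omega\|_\sigma^2+J_\omega(\psi_\omega).\tag{5}$$

The next lemma has a counterpart for slabs in [S].

**Lemma 4.** If $\gamma_-D\le E\le\gamma_+D$ with $0<\gamma_-\le1\le\gamma_+$, then $\rho\le\max(1-\gamma_-,\gamma_+-1)$. If $c\equiv1$, then $1-\rho\le E(g)/D(g)$ for every $g\ne0$.

*Proof.* Since $I+(A+1-c)^{-1}c=(I-Rc)^{-1}$, the error propagator is
$$I-(I-Rc)^{-1}(I-Hc)=(I-Rc)^{-1}(H-R)c.$$
Moving a factor $c^{1/2}$ from the right to the left preserves the spectral radius. It produces $I-P^{-1}S$, where
$$P=(1-c)+c^{1/2}(I-R)c^{1/2},\qquad S=(1-c)+c^{1/2}(I-H)c^{1/2}.$$
The operator $P$ is coercive, and $P^{-1}S$ is self-adjoint in the $P$ inner product. The hypothesis gives $\gamma_-P\le S\le\gamma_+P$. Both claims follow from Rayleigh quotients. ∎

The proof also bounds the condition number for conjugate gradients by $\gamma_+/\gamma_-$.

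## 4. The upper bound

**Proposition 5.** We have $E\le D$ for classical DSA and $E\le\frac32D$ for interface DSA.

*Proof.* Put $\psi^e=(\psi_\omega+\psi_{-\omega})/2$ and $\psi^o=(\psi_\omega-\psi_{-\omega})/2$. Averaging (2) and (5) over $\pm\omega$ gives
$$T_\omega(\psi^o,\chi)+J_\omega(\psi^e,\chi)=(g-\psi^e,\chi)_\sigma,\tag{6}$$
$$\bar e_\omega:=\tfrac12(e_\omega+e_{-\omega})=(g-\psi^e,g)_\sigma=\|g-\psi^e\|_\sigma^2+\|\psi^o\|_\sigma^2+J_\omega(\psi^e)+J_\omega(\psi^o).$$
Therefore, for any $v\in V$,
$$\bar e_\omega=(g-\psi^e,g-v)_\sigma+J_\omega(\psi^e,v)-T_\omega(v,\psi^o).\tag{7}$$

On $\mathcal F$ we have $|\langle\psi^o\rangle-\{\psi^o\}|\le\frac12|[\psi^o]|$. On $\partial\Omega$ we have $\{\psi^o\}=\frac12[\psi^o]$. Thus
$$|T_\omega(v,\psi^o)|\le|(\omega\cdot(\nabla v-Lv),\psi^o)|+J_\omega(v)^{1/2}J_\omega(\psi^o)^{1/2}+\int_{\Gamma_0}|\omega\cdot n|\,|[v]|\,|\{\psi^o\}|.$$
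Integrate (7) in $\omega$ and use Cauchy–Schwarz:
$$E\le E^{1/2}Z^{1/2}+I_0^{1/2}\|[v]\|_{\Gamma_0},\tag{8}$$
where
$$Z=\|g-v\|_\sigma^2+m\|\nabla v-Lv\|_{1/\sigma}^2+2\int J_\omega(v)\,d\mu,\qquad I_0=\int\!\!\int_{\Gamma_0}|\omega\cdot n|\{\psi^o\}^2\,dS\,d\mu .$$
With (4), this proves the classical case.

For interface DSA we show that $I_0\le2NE$. Fix $\omega$ and order the blocks for this direction. Let $\chi_k$ equal $\psi^o$ on the first $k$ blocks and zero elsewhere. Nothing flows into these blocks from later ones, so (1) gives
$$B_\omega(\psi^o,\chi_k)=B_\omega(\chi_k,\chi_k)=J_\omega(\chi_k).$$
By (6), this equals $(g-\psi^e,\chi_k)_\sigma-J_\omega(\psi_{-\omega},\chi_k)$. Young's inequality yields
$$J_\omega(\chi_k)\le r_\omega:=\|g-\psi^e\|_\sigma^2+\|\psi^o\|_\sigma^2+J_\omega(\psi_{-\omega}),\qquad \int r_\omega\,d\mu=E.$$

On the outflow facets of the $k$-th block, the jump of $\chi_k$ is, up to sign, the upstream trace of $\psi^o$. Summing over $k$ bounds the squared $L^2(\Gamma,|\omega\cdot n|\,dS)$ norm of that trace by $2Nr_\omega$. Replacing $\omega$ by $-\omega$ bounds the downstream trace by $2Nr_{-\omega}$. Hence $I_0\le2NE$.

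Now (8) gives
$$E\le\big(Z^{1/2}+(2N)^{1/2}\|[v]\|_\Gamma\big)^2\le\tfrac32\big(Z+4N\|[v]\|_\Gamma^2\big).$$
Apply (4) and minimise over $v$. ∎

## 5. The lower bound

On cells, and on blocks, the divergence theorem gives
$$\|u\|_{\partial K}^2\lesssim h_K^{-1}\|u\|_K^2+\|u\|_K\|\nabla u\|_K.\tag{9}$$
Let $\Pi$ be the $L^2$ projection onto $X$, so that $\Pi=I$ in the continuous case. Polynomials satisfy $\|\nabla\chi\|_K\lesssim h_K^{-1}\|\chi\|_K$, by comparison of norms on inscribed and circumscribed balls. With Poincaré's inequality and (9), this gives
$$\|\nabla\Pi u\|_K+h_K^{-1}\|u-\Pi u\|_K\lesssim\|\nabla u\|_K,\qquad \|u-\Pi u\|_{\partial K}^2\lesssim\|u-\Pi u\|_K\|\nabla u\|_K.\tag{10}$$
Write $\mathcal N(u)=\sum_K\|u-\Pi u\|_{\partial K}^2$. For $w\in W$, put
$$M(g,w)=\|g-w\|_\sigma^2+\|\nabla w\|_{1/\sigma}^2+\|[w]\|_{\Gamma\cup\partial\Omega}^2 .$$

**Lemma 6.** We have $D(g)\lesssim M(g,w)$ for all $w\in W$ in interface DSA, and for all $w\in H^1(\Omega)$ in classical DSA.

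*Proof.* Only the DG case needs proof. Take $v=\Pi w$. The lifting bound gives
$$a(v,v)\lesssim\|\nabla v\|_{1/\sigma}^2+\mathcal P(v)+\sum_e\|[v]\|_e^2.$$
Both $\|g-v\|_K$ and $\|w-v\|_K$ are at most $\|g-w\|_K$. By (10), $\|\nabla v\|_{1/\sigma}\lesssim\|\nabla w\|_{1/\sigma}$ and $\mathcal N(w)\lesssim\|g-w\|_\sigma\|\nabla w\|_{1/\sigma}$. This bounds the first and third terms. Finally $[w]=0$ on $\mathcal F$, so
$$\mathcal P(v)\lesssim\sum_K\lambda_K^{-1}\|w-v\|_{\partial K}^2\lesssim\|\nabla w\|_{1/\sigma}^2.\qquad∎$$

**Proposition 7.** For every $g\in X$ there is $w\in W$ with $M(g,w)\lesssim\tau^{-1}E(g)$.

*Proof.* Write $E=E(g)$. Let $\chi$ be cellwise $H^1$. Apply (2) to $\Pi\chi$ and use (1). The volume terms containing $\chi-\Pi\chi$ vanish, so
$$|B_\omega(\psi_\omega,\chi)|\lesssim e_\omega^{1/2}\big(\|\chi\|_\sigma^2+\mathcal N(\chi)\big)^{1/2}.\tag{11}$$
In the continuous case this holds for every test function in (2), with $\mathcal N=0$.

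*Step 1: inside a block.* Let $w_i\in H^1(\Omega_i)$ minimise
$$\sigma_i\|g-w_i\|_{\Omega_i}^2+\sigma_i^{-1}\|\nabla w_i\|_{\Omega_i}^2,$$
and call the minimum $k_i$. Let $w=w_i$ on $\Omega_i$. We claim that
$$k_i\lesssim E.\tag{12}$$

Put $u=\sigma_i(g-w_i)$, extended by zero. The Euler equation is $(u,\chi)=\sigma_i^{-1}(\nabla w_i,\nabla\chi)_{\Omega_i}$. It gives
$$\int u=0,\qquad (u,g)=k_i,\qquad \|u\|_{H^{-1}(\mathbb R^d)}\le\sigma_i^{-1}\|\nabla w_i\|.$$

We use the following property of Bogovskii's operator [CM]. On a bounded domain star-shaped with respect to a ball, it maps each mean-zero $u\in L^2$ to a field $q\in(H_0^1)^d$ with
$$\operatorname{div}q=u,\qquad\|\nabla q\|\lesssim\|u\|,\qquad\|q\|\lesssim\|u\|_{H^{-1}(\mathbb R^d)}.$$
These two bounds are used in the same way for Stokes preconditioning in [MSW]. Here they give $\sigma_i\|q\|^2+\sigma_i^{-1}\|\nabla q\|^2\lesssim k_i$.

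Take $\chi=\omega\cdot q$, extended by zero. It has no jumps, so $B_\omega(\psi_\omega,\chi)=-(\psi_\omega,\omega\cdot\nabla\chi)$. Also $\mathcal N(\chi)\lesssim\|q\|\|\nabla q\|\lesssim k_i$. By (11) and (5),
$$|(g,\omega\cdot\nabla(\omega\cdot q))|\lesssim e_\omega^{1/2}k_i^{1/2}.$$
The $\mu$-integral of the inner product is $m(g,\operatorname{div}q)=mk_i$. This proves (12).

*Step 2: a trace estimate.* Put $s_i=\max(1,\sigma_i)$, $z=\psi_\omega-w_i$ on $\Omega_i$, and
$$Y_{i,\omega}=e_\omega+s_i\|z\|_{\Omega_i}^2+s_i^{-1}\|\nabla w_i\|^2_{\Omega_i}.$$
By (5) and (12),
$$Y_i:=\int Y_{i,\omega}\,d\mu\lesssim(s_i/\sigma_i)E.\tag{13}$$
Suppose that $0\le\varphi\le1$ and $|\nabla\varphi|\lesssim s_i$ on $\Omega_i$, and that $\varphi\,\omega\cdot n$ has one sign on $\partial\Omega_i$. We claim that the interior trace satisfies
$$\int_{\partial\Omega_i}\varphi\,|\omega\cdot n|\,z^2\lesssim Y_{i,\omega}.\tag{14}$$

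Extend $\varphi z$ by zero and integrate (1) by parts on each cell:
$$\begin{aligned}\tfrac12\int_{\partial\Omega_i}\varphi\,\omega\cdot n\,z^2={}&B_\omega(\psi_\omega,\varphi z)-(\omega\cdot\nabla w_i,\varphi z)+\tfrac12(\omega\cdot\nabla\varphi,z^2)\\&-\tfrac12\sum_{e\text{ inside }\Omega_i}\int_e\varphi|\omega\cdot n|[\psi_\omega]^2-\int_{\partial_-\Omega_i}\varphi|\omega\cdot n|(\psi_\omega-\psi_\omega^{\rm up})z .\end{aligned}$$
The second, third and fourth terms are $O(Y_{i,\omega})$. The last has modulus at most $\frac14\int_{\partial\Omega_i}\varphi|\omega\cdot n|z^2+2e_\omega$, and its first part is absorbed on the left. By (11), it remains to show $\mathcal N(\varphi z)\lesssim Y_{i,\omega}$ in the DG case.

On a cell $K$, let $\varphi_K$ be a value of $\varphi$, and put $u=(\varphi-\varphi_K)z$. Then
$$(I-\Pi)(\varphi z)=(I-\Pi)u-\varphi_K(I-\Pi)w_i,\qquad \|(I-\Pi)w_i\|_K\le\|z\|_K.$$
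From $z=\Pi z-(I-\Pi)w_i$ we get $\|\nabla z\|_K\lesssim h_K^{-1}\|z\|_K+\|\nabla w_i\|_K$. Since $|\varphi-\varphi_K|\lesssim\min(1,s_ih_K)$, it follows that
$$\|u\|_K\le\|z\|_K,\qquad\|\nabla u\|_K\lesssim s_i\|z\|_K+\|\nabla w_i\|_K.$$
So (10) gives $\mathcal N(\varphi z)\lesssim s_i\|z\|^2+\|z\|\|\nabla w_i\|\lesssim Y_{i,\omega}$. This proves (14).

*Step 3: weighted jumps.* For a facet $F$ of $\Omega_j$, put
$$\varphi_F(x)=\min\big(1,\ s_j\operatorname{dist}(x,\partial\Omega_j\setminus F)\big).$$
This vanishes on the other facets of $\Omega_j$. So (14) applies for every $\omega$:
$$\int_F\varphi_F|\omega\cdot n|\,|\psi_\omega-w_j|^2\lesssim Y_{j,\omega}.\tag{15}$$

If $F\subset\partial\Omega$, then $\int_F|\omega\cdot n|\psi_\omega^2\le2e_\omega$. Since $\int|\omega\cdot n|\,d\mu\ge m$, we obtain $\int_F\varphi_Fw_j^2\lesssim Y_j$.

Now let $F$ separate $\Omega_i$ and $\Omega_j$, labelled so that $s_i\le s_j$. Choose a smooth partition of unity $(\zeta_x)$ on $\overline\Omega_i$, indexed by its vertices, such that $\zeta_x$ vanishes on all facets not containing $x$. It exists because the facets through any boundary point have a common vertex.

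Let $x\in F$ be a vertex and $\omega\in C_x$. Estimate (14) with $\varphi=\zeta_x$ controls $\psi_\omega-w_i$ on one side of $F$. Estimate (15) controls $\psi_\omega-w_j$ on the other side, and (5) controls $[\psi_\omega]$. Since $|\omega\cdot n|\ge\theta$ on $F$,
$$\int_F\zeta_x\varphi_F[w]^2\lesssim Y_{i,\omega}+Y_{j,\omega}.$$
Average over $C_x$, using (Q), and sum over $x$. This gives $\int_F\varphi_F[w]^2\lesssim Y_i+Y_j$.

*Step 4: removing the weight.* For any $u_i\in H^1(\Omega_i)$ and $u_j\in H^1(\Omega_j)$,
$$\|u_j-u_i\|_F^2\lesssim\int_F\varphi_F|u_j-u_i|^2+s_j^{-1}\big(\|\nabla u_i\|^2+\|\nabla u_j\|^2\big).\tag{16}$$
This also holds on boundary facets, with $u_i$ a constant.

To prove it, fix $x_F$ in the relative interior of $F$. Put $\Phi(x)=x_F+(1-\eta)(x-x_F)$ with $\eta=1/(2s_j)$. By convexity, $\Phi$ maps each of $F,\Omega_i,\Omega_j$ into itself, and $\varphi_F\gtrsim1$ on $\Phi(F)$.

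On either block, integration along segments gives $\|u-u\circ\Phi\|\lesssim\eta\|\nabla u\|$. Also $\|\nabla(u-u\circ\Phi)\|\lesssim\|\nabla u\|$. So (9) gives $\|u-u\circ\Phi\|_F^2\lesssim\eta\|\nabla u\|^2$, and (16) follows by the triangle inequality.

Since $s_i\le s_j$, Steps 3 and 4 give
$$\|[w]\|_F^2\lesssim Y_i+Y_j,\tag{17}$$
with only $Y_j$ for a boundary facet. Now use (12), (13) and $s_i/\sigma_i\le1/\tau$. ∎

**Proof of Theorems 1(a) and 2(a).** For interface DSA we have shown $\gamma\tau D\le E\le\frac32D$. We may take $\gamma\le\frac12$, and Lemma 4 gives Theorem 1(a).

In particular, $E$ is coercive for each fixed problem. Classical DSA satisfies $E\le D\le\|\cdot\|_\sigma^2$, so Lemma 4 gives $\rho<1$. ∎

## 6. Near-voids

Call a block *thin* if $\sigma_i\le1$, and *thick* otherwise. With a continuum of directions, free streaming removes the factor $1/\tau$.

**Proposition 8.** For the full transport equation, there is $w\in W$ with $M(g,w)\lesssim E(g)$. It is constant on each component of the interior of the union of the closed thin blocks.

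*Proof.* Keep the functions $w_j$ on thick blocks. For these, $Y_j\lesssim E$. So (12) and (17) bound every term of $M$ that involves no thin block.

Let $U$ be one of the components. There are finitely many possible sets $U$, so constants may depend on it. Let $\Sigma$ be the union of the $(d-2)$-dimensional faces of the blocks. Call the facets contained in $\partial U$ *walls*.

On a wall $F$ bordering a thick block $\Omega_j$, put $b=w_j$ and $\varphi=\varphi_F$. On a wall in $\partial\Omega$, put $b=0$ and $\varphi=1$. By (15) and (5),
$$\int\!\!\int_{\partial U}\varphi\,|\omega\cdot n|\,|\psi_\omega-b|^2\,dS\,d\mu\lesssim E.\tag{18}$$
On compact subsets of $\partial U\setminus\Sigma$, $\varphi$ is bounded below independently of the cross sections. Since $\sigma\le\Lambda$ in $U$,
$$\int\|\omega\cdot\nabla\psi_\omega\|_U^2\,d\mu=\int\|\sigma(g-\psi_\omega)\|_U^2\,d\mu\lesssim E.\tag{19}$$

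Let $y=y(x,\omega)$ be the first exit point from $U$ of the ray from $x$ in direction $\omega$. For fixed $\omega$, the map $x\mapsto y$ from the inflow to the outflow boundary preserves $|\omega\cdot n|\,dS$. Integrating along chords and using (18) and (19) gives
$$\int\!\!\int_{\partial_-U}\min(\varphi(x),\varphi(y))\,|b(x)-b(y)|^2\,|\omega\cdot n|\,dS(x)\,d\mu\lesssim E.\tag{20}$$

*Step 1: away from edges.* We show that there is a constant $b_U$ with
$$\|b-b_U\|_{L^2(Z)}^2\le C_ZE\quad\text{for every compact }Z\subset\partial U\setminus\Sigma.\tag{21}$$

Call $x,y\in\partial U\setminus\Sigma$ *partners* if the open segment between them lies in $U$. Such a segment is transversal to both walls. Hence all pairs in some neighbourhoods $O_x\times O_y$ are partners, and there the change of variables $\omega\mapsto y$ has Jacobian bounded above and below. By (20),
$$\iint_{O_x\times O_y}|b(x')-b(y')|^2\lesssim E.$$
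So $b$ is within $O(E^{1/2})$ of a single constant in $L^2(O_x\cup O_y)$. The neighbourhoods depend only on the geometry.

Every $x\in\partial U\setminus\Sigma$ has a partner, because the directions from $x$ that meet $\Sigma$ form a null set. The relative interior of a wall $F$ is connected. Finite chains of overlapping neighbourhoods therefore give (21) on $F$, with some constant $b_F$. Moreover $|b_F-b_{F'}|^2\lesssim E$ if $F$ and $F'$ contain a pair of partners. It remains to show that the graph on the walls defined by this relation is connected.

Let $\mathcal B$ be the set of $(x,\omega)\in U\times\mathbb S^{d-1}$ for which both rays $x\pm t\omega$, $t>0$, meet $\Sigma\cap\partial U$. It is relatively closed. It is parametrised by two points of $\Sigma$ and a position between them, so its dimension is at most $2d-3$. It thus has codimension at least two, and its complement in $U\times\mathbb S^{d-1}$ is connected.

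For $(x,\omega)\notin\mathcal B$, at least one end of the chord through $x$ lies in the relative interior of a wall. Assign to $(x,\omega)$ the graph component of that wall. This is well defined, since two such ends are partners. It is locally constant by transversality, hence constant. Every wall occurs as such an end. So the graph is connected, and (21) follows.

*Step 2: up to the edges.* Choose a ball $B(x_i,2r)$ in each block. For $x\in\overline\Omega_i\subset\overline U$, consider the directions whose rays meet $B(x_i,r)$. They have measure $\gtrsim1$ and satisfy $|y(x,\omega)-x|\ge r$. If $x$ lies on a wall, they also satisfy $|\omega\cdot n(x)|\gtrsim1$.

Among these directions, those with $\operatorname{dist}(y,\Sigma)<\eta$ have measure $O(\eta)$, uniformly in $x$. Indeed, the $\eta$-neighbourhood of $\Sigma$ is covered by $O(\eta^{2-d})$ balls of radius $2\eta$. Each such ball at distance at least $r/2$ subtends measure $O(\eta^{d-1})$.

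Fix a small $\eta$ and let $Z=\{y\in\partial U:\operatorname{dist}(y,\Sigma)\ge\eta\}$. Each $x$ then has a set $G(x)$ of the above directions with $\mu(G(x))\gtrsim1$ and $y(x,\omega)\in Z$.

For $x$ on a wall, write $b(x)-b_U=(b(x)-b(y))+(b(y)-b_U)$. Square, average over $G(x)$, and integrate against $\varphi(x)\,dS$. Since $\varphi(y)\gtrsim1$, estimates (20) and (21) give $\int_{\partial U}\varphi|b-b_U|^2\lesssim E$. By (16) and (12),
$$\|b-b_U\|_{\partial U}^2\lesssim E.$$

For $x\in U$, write
$$g(x)-b_U=(g-\psi_\omega)(x)+(\psi_\omega(x)-\psi_\omega(y))+(\psi_\omega-b)(y)+(b(y)-b_U).$$
Square, average over $G(x)$, and integrate against $\sigma\,dx$. Use $\sigma\le\Lambda$ and $dx=|\omega\cdot n(y)|\,dS(y)\,dt$. The four terms are bounded by (5), (19), (18) and (21) respectively. Hence $\int_U\sigma|g-b_U|^2\lesssim E$.

Setting $w=b_U$ on each $U$ completes the proof. ∎

**Theorem 1(b)** follows from Propositions 5 and 8 and Lemmas 4 and 6. ∎

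## 7. Classical DSA

We now remove the jumps of $w$, working from thinner to thicker materials. Let $s=s_i$ on $\Omega_i$, and put
$$\mathcal W=\|\nabla w\|_{1/s}^2+\|[w]\|_{\Gamma\cup\partial\Omega}^2.$$

**Lemma 9.** In an unpinched medium, for each $w\in W$ there is $v\in H^1(\Omega)$ with
$$\|v-w\|_s^2+\|\nabla v\|_{1/s}^2+\|v\|_{\partial\Omega}^2\lesssim\mathcal W.$$
If $w$ has no jumps between thin blocks, we can take $v=w$ on the thin blocks.

*Proof.* Let $t_1<t_2<\cdots$ be the values of $s$. Let $U_k$ be the interior of the union of the closed blocks with $s_i\le t_k$. These sets are Lipschitz and belong to a finite family determined by the layout. We construct $v_k\in H^1(U_k)$, each extending the previous one, with
$$\int_{U_k}\big(s|v_k-w|^2+s^{-1}|\nabla v_k|^2\big)\lesssim\mathcal W.\tag{22}$$
By (9) and $s\ge1$, (22) implies
$$\|v_k-w\|_{\partial\Omega_i}^2\lesssim\mathcal W\qquad(\Omega_i\subset U_k).\tag{23}$$

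Start with $U_0=\emptyset$. Let $U$ be a component of $U_k$, and put $U'=U\cap U_{k-1}$ and $t=t_k$. Let $f=v_{k-1}$ on $U'$ and $f=w$ on the rest of $U$. By induction,
$$\|\nabla f\|_U^2+t\|[f]\|_{\Gamma\cap U}^2\lesssim t\mathcal W.$$
The blockwise Poincaré inequality gives $\|f-\bar f\|_U^2\lesssim t\mathcal W$, where $\bar f$ is the mean.

Apply a Sobolev extension operator for $U'$ to $v_{k-1}-\bar f$, and add $\bar f$ back. This gives $\hat v\in H^1(U)$ with $\hat v=v_{k-1}$ on $U'$ and $\|\nabla\hat v\|_U^2\lesssim t\mathcal W$. If $U'$ is empty, take $\hat v=0$. The function $u=f-\hat v$ vanishes on $U'$.

Take a conforming shape-regular triangulation of the layout with simplices of size comparable to $1/t$. Define a continuous piecewise linear function $\tilde u$ on $U$ by its nodal values. At a node in $\overline{U'}$, use zero. At any other node, use the mean of $u$ over one adjacent simplex in $U$. In both cases the value is the mean over some adjacent simplex.

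For simplices $T,T'$ sharing a facet $e$, Poincaré's inequality and (9) show that the means satisfy
$$t^{2-d}|u_T-u_{T'}|^2\lesssim\|\nabla u\|_{T\cup T'}^2+t\|[u]\|_e^2.$$
Because $U$ is Lipschitz, its simplices around any node are connected through facets. Summing along these chains of bounded length gives
$$t^2\|u-\tilde u\|_U^2+\|\nabla\tilde u\|_U^2\lesssim\|\nabla u\|_U^2+t\|[u]\|_{\Gamma\cap U}^2\lesssim t\mathcal W.$$

Put $v_k=\hat v+\tilde u$. It equals $v_{k-1}$ on $U'$. On the rest of $U$ we have $s=t$ and $v_k-w=\tilde u-u$. This proves (22).

After at most $N$ steps we obtain $v$, and (23) bounds its boundary trace. For the last assertion, if thin blocks exist, start from $v_1=w|_{U_1}$. ∎

**Proof of Theorem 2(b).** Apply Lemma 9 to the function of Proposition 7. Since $\tau s\le\sigma\le\Lambda s$,
$$M(g,v)\lesssim\tau^{-1}M(g,w)\lesssim\tau^{-2}E(g).$$
For the full equation, use the function of Proposition 8. Then $\nabla v=0$ on thin blocks and $s\le\sigma$ on thick blocks, so $M(g,v)\lesssim E(g)$. In both cases, conclude with Lemma 6, Proposition 5 and Lemma 4. ∎

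**Proof of Theorem 2(c).** Rescale so that $\sigma=1$, and extend $g$ by zero. Let $H_\infty$ and $R_\infty$ be the Fourier multipliers on $\mathbb R^d$ with symbols $\hat H$ and $\hat R$. A ray never re-enters the convex set $\Omega$, so $(Hg,g)=(H_\infty g,g)$.

The outward normal prisms over the facets of $\Omega$ are disjoint. On each normal half-line,
$$\int_0^\infty(v^2+m|v'|^2)\ge\sqrt m\,v(0)^2\ge\alpha_e\,v(0)^2.$$
Therefore
$$((I-R_\infty)g,g)=\min_{v\in H^1(\mathbb R^d)}\big(\|g-v\|^2+m\|\nabla v\|^2\big)\ge D(g).$$
Equivalently, $(Rg,g)\ge(R_\infty g,g)$.

Let $r=\rho_\infty(\bar c)\in[0,1]$. By definition, $\bar c\,(\hat H-(1-r)\hat R)\le r$. Hence $\bar c\,(H-(1-r)R)\le r$, and so
$$c^{1/2}(H-(1-r)R)c^{1/2}\le r.$$
In the notation of Lemma 4, this says $S\ge(1-r)P$. Proposition 5 gives $S\le P$. Thus $\rho\le r$. ∎

## 8. Proof of Theorem 3

**(a) Corner contact.** Divide $\Omega=(-2,2)^2$ into unit squares. Let $\sigma=1$ on $Q_+=(0,1)^2$ and $Q_-=(-1,0)^2$, and $\sigma=\kappa$ elsewhere.

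Let $d_\pm=\operatorname{dist}(x,Q_\pm)$, so that $d_++d_-\ge|x|$. Take $\zeta\in C_c^\infty(\Omega)$ equal to 1 on $[-1,1]^2$. Put $g=\pm1$ on $Q_\pm$, and elsewhere
$$g=\zeta\,\min(1,\kappa|x|)\,\frac{d_--d_+}{d_-+d_+}.$$
Outside $Q_\pm$ we have $|\nabla g|\lesssim\min(\kappa,1/|x|)$. The jumps of $g$ are bounded and supported in $|x|\le1/\kappa$. Proposition 5 for the interface form, with $v=g$, gives
$$E(g)\lesssim\kappa^{-1}\log\kappa.$$

Now let $D=D(g)$ be the classical energy, with minimiser $v\in H^1(\Omega)$. For $0<r<1$, let $f(r)$ be the mean of $v$ on $\{|x|=r\}\cap Q_+$ minus its mean on $\{|x|=r\}\cap Q_-$. Cauchy–Schwarz in polar coordinates gives
$$\int_0^1|f-2|^2r\,dr\lesssim D,\qquad\int_0^1|f'|^2r\,dr\lesssim D,\qquad\int_0^1f^2\,\frac{dr}r\lesssim\|\nabla v\|^2\lesssim\kappa D.$$
The last bound forces $\liminf_{r\to0}|f|=0$. Hence $\sup f^2\le2\int_0^1|ff'|\lesssim\sqrt\kappa\,D$. With the first bound, this gives $1\lesssim\sqrt\kappa\,D$. Lemma 4 now yields $1-\rho\lesssim\kappa^{-1/2}\log\kappa$.

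**(b) A near-void with four directions.** Divide $\Omega=(-\pi,2\pi)^2$ into nine equal squares. Let $\sigma=\tau\le1$ on $Q=(0,\pi)^2$ and $\sigma=1/\tau$ elsewhere. Give equal weights to the directions $(\pm1,\pm1)/\sqrt2$. This medium is unpinched and (Q) holds.

Let $g=\zeta\cos x_1\cos x_2$, where $\zeta\in C_c^\infty(\Omega)$ equals 1 near $\overline Q$. Put
$$v_\omega=g+\operatorname{sign}(\omega_1\omega_2)\,1_Q\sin x_1\sin x_2\in H_0^1(\Omega).$$
In $Q$ this is $\cos(x_1\mp x_2)$, and $\omega\cdot\nabla v_\omega=0$ there. Identity (7) with $v=v_\omega$ gives
$$\bar e_\omega\le\|g-v_\omega\|_\sigma^2+\|\omega\cdot\nabla v_\omega\|_{1/\sigma}^2\lesssim\tau.$$
So $E(g)\lesssim\tau$.

Let $D=D(g)$ for either method, with minimiser $v$. On the square $Q'$ below $Q$,
$$\|g-v\|^2\le\tau D,\qquad\|\nabla(g-v)\|^2\lesssim1+D/\tau.$$
So (9) gives $\|g-v\|_{\partial Q'}^2\lesssim D+\tau$.

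On $Q$ we have $\|\nabla v\|^2\lesssim\tau D$. Thus the trace of $v|_Q$ is within squared distance $O(\tau D)$ of a constant. The jump of $v$ across the common side has squared norm $O(D)$. Therefore
$$\frac\pi2=\inf_{k\in\mathbb R}\int_0^\pi|\cos x_1-k|^2\,dx_1\lesssim D+\tau.$$
Hence $D\gtrsim1$ for small $\tau$, and Lemma 4 gives $1-\rho\lesssim\tau$. ∎

## 9. Scope

The results concern one energy group, isotropic scattering, and exact sweeps and diffusion solves. Except in Theorem 2(c), the constants are not explicit. They depend on the layout and, for DG, on the polynomial degree. The theorems are therefore consistent with the degradation found in [Az] for infinite layered media, and with a bounded loss of efficiency on a fixed layout. I do not claim that the exponent 2 in Theorem 2(b) is optimal, or that classical DSA fails for every pinched medium.
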